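\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, left=3.3cm, right=3.3cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\imm}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\langle#1\rangle}
\newcommand{\wick}[1]{{:}\langle#1\rangle{:}}
\newcommand{\expt}[1]{\mathbb{E}\left[#1\right]}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

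\title{Damped Stochastic 2-dimensional Euler's Equation\\ via Vortices with Ornstein-Uhlenbeck Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Grotto's existence theorem for the damped Euler's equation on the
two dimensional torus, driven by Poissonian or space-time white noise.
The noise is made to act on the intensities of a fixed number of smoothed vortices.
One limit of finite-dimensional distributions then yields the Poissonian and the Gaussian solutions,
stationary or not.
\end{abstract}

\section{Introduction}

This note deals with an ideal incompressible fluid on $\T^2=\R^2/\Z^2$,
slowed by friction $\theta>0$ and stirred by a random force $F$,
\begin{equation*}
\partial_t u+u\cdot\nabla u+\nabla p=-\theta u+F,\qquad \nabla\cdot u=0,
\end{equation*}
a model that comes from the study of 2-dimensional turbulence \cite{boffettaecke}.
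When the curl of $F$ is uncorrelated in space and time, the vorticity is only a measure or a distribution,
and the deterministic existence theory does not apply.

Without friction and forcing, stationary solutions with white noise vorticity were built by
Albeverio and Cruzeiro \cite{albeveriocruzeiro}. Flandoli \cite{flandoli} recovered them from random point vortices,
using the weak vorticity formulation of Delort and Schochet \cite{delort,schochet}.
Grotto \cite{grotto} added friction and forcing, and proved the theorem we are concerned with:
solutions with explicit marginals exist for both Poissonian and Gaussian noise.
His proof starts from vortices created at Poisson times, for which collisions are excluded by the method of \cite{marchioro}.
It goes on with the compactness criteria of Simon and Aldous, a martingale central limit theorem and
Skorokhod's representation, in three limiting regimes.
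Flandoli, Grotto and Luo \cite{fgl} later treated Gaussian noise by Galerkin approximation and Fokker-Planck estimates,
for initial laws having a density with respect to the invariant one.
This covers one of the four cases of \cite{grotto}, the stationary Gaussian one.
For the unforced equation, Gaussian and Poissonian fields are studied together, at the level of infinitesimal invariance,
in \cite{albeverioferrario,grottopeccati}.

We work with the vorticity $\omega=\nabla^\perp\cdot u$, where $\nabla^\perp=(\partial_2,-\partial_1)$:
\begin{equation}\label{model}
d\omega+(K\ast\omega)\cdot\nabla\omega\,dt=-\theta\omega\,dt+d\Pi_t,
\end{equation}
$K$ being the Biot-Savart kernel. Our idea is never to create a vortex.
We keep $n$ of them and split the noise among their intensities:
\begin{equation*}
\omega^n=\sum_{i=1}^n\xi_i\delta_{x_i},\qquad d\xi_i=-\theta\xi_i\,dt+dL_i,\qquad
\dot x_i=\sum_{j=1}^n\xi_jK_n(x_i-x_j).
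\end{equation*}
Here $K_n$ is a smoothed kernel, and the $L_i$ are independent real L\'evy processes, Poissonian or Brownian,
run at speed $1/n$. The intensities do not feel the positions. Given the intensities, the positions follow a smooth
divergence-free flow, so they remain independent and uniform. All the properties of the approximants follow from this.
In particular the force they feel, $\sum_i\delta_{x_i}dL_i$, tends to $d\Pi$ by the law of large numbers,
and they are exactly stationary when the $\xi_i$ are.

The four cases thus become one. Collisions play no role, the approximants need only second moment bounds,
and no tightness on path space is required. Apart from textbook facts on noises and their double integrals,
we use Liouville's theorem, It\^o's formula and Prokhorov's theorem.

Several ingredients are borrowed. Independent uniform vortices with centred intensities, their second moment estimate,
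and the approximation of the nonlinearity by kernels vanishing on the diagonal come from \cite{flandoli},
and are also at the basis of \cite{grotto}. Smoothed kernels and time-dependent weights are common in numerical
vortex methods \cite{cottet}. Handling time integrals through finite-dimensional distributions is a classical device
\cite{gikhman}. We are not aware of an earlier use of the above system for this problem.

\section{Preliminaries and Main Result}

Let $(e_k)_{k\in\Z^2}$ be the real trigonometric orthonormal basis of $L^2(\T^2)$, and put $w_k=1+|k|^2$.
Then $\norm{e_k}_\infty\leq\sqrt2$, $\norm{e_k}_{C^2}\leq Cw_k$, and $\sum_kw_k^{-a}<\infty$ for $a>1$.
The Sobolev space $H^\alpha$ has norm $\norm{u}_{H^\alpha}^2=\sum_kw_k^\alpha\brak{e_k,u}^2$.
Throughout, $f$ denotes a real smooth function on $\T^2$, and $X\sim Y$ means equality in law.
We fix $\lambda,\theta>0$ and $M\in[0,\infty]$. Constants $C$ may depend on $\lambda,\theta$ and on their subscripts, never on $n$.

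\subsection{Random Variables}

Let $t_i$ be the jump times of a Poisson process of rate $\lambda$, and let $\sigma_i\in\{\pm1\}$ and $z_i\in\T^2$ be uniform,
all independent. Set
\begin{equation*}
\Sigma^\lambda_t=\sum_{t_i\leq t}\sigma_i\delta_{z_i},\qquad
\Xi^{\lambda,\theta}_M=\sum_{t_i\leq M}\sigma_ie^{-\theta t_i}\delta_{z_i},\qquad
v_t=\frac{\lambda}{2\theta}\pa{1-e^{-2\theta(M+t)}}.
\end{equation*}
Let $W$ be a cylindrical Wiener process on $L^2(\T^2)$ and $\eta\sim W_1$ a white noise.
We consider two choices of a noise $\Pi$, of marginal laws $\mu_t$ and of an exponent $\psi$:
\begin{center}
\begin{tabular}{llll}
Poissonian: & $\Pi\sim\Sigma^\lambda$, & $\mu_t$ the law of $\Xi^{\lambda,\theta}_{M+t}$, & $\psi(a)=\lambda(1-\cos a)$;\\[3pt]
Gaussian: & $\Pi\sim\sqrt\lambda\,W$, & $\mu_t$ the law of $\sqrt{v_t}\,\eta$, & $\psi(a)=\lambda a^2/2$.
\end{tabular}
\end{center}
In the labels of \cite{grotto}, these are cases (P) and (G) if $M<\infty$, and (Ps) and (Gs) if $M=\infty$.

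The facts in the rest of this paragraph are standard, see \cite{janson,lastpenrose,peszatzabczyk}.
For both choices, $\Pi$ is a centred L\'evy process, \emph{cadlag} in $H^{-1-\delta}$ for every $\delta>0$.
If $\omega\sim\mu_t$ and $\Psi_t(a)=\int_0^{M+t}\psi(e^{-\theta r}a)\,dr$, then
\begin{equation}\label{charf}
\expt{e^{\imm\brak{f,\Pi_t}}}=e^{-t\int_{\T^2}\psi(f(x))dx},\qquad
\expt{e^{\imm\brak{f,\omega}}}=e^{-\int_{\T^2}\Psi_t(f(x))dx}.
\end{equation}
These formulas also hold with $\pm\imm f$ in place of $f$. Since $|\psi(\imm a)|\leq\lambda a^2e^{|a|}$,
they bound exponential moments in terms of $\norm{f}_\infty$, and so
\begin{equation}\label{moments}
\expt{|\brak{e_k,\Pi_t}|^p}+\expt{|\brak{e_k,\omega}|^p}\leq C_{p,T},\qquad k\in\Z^2,\ t\leq T,\ p\geq1.
\end{equation}

For $\omega\sim\mu_t$ and a bounded symmetric function $h$ on $\T^2\times\T^2$, we denote by $\wick{h,\omega\otimes\omega}$
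the double stochastic integral. In the Poissonian case, where $\omega=\sum_ia_i\delta_{z_i}$, it is the off-diagonal sum
$\sum_{i\neq j}a_ia_jh(z_i,z_j)$. In the Gaussian case it is the double It\^o-Wiener integral.
It is linear in $h$, and
\begin{gather}
\label{isometry}
\expt{\abs{\wick{h,\omega\otimes\omega}}^2}=2v_t^2\norm{h}_{L^2}^2,\\
\label{agreement}
\wick{h,\omega\otimes\omega}=\brak{h,\omega\otimes\omega}\quad\text{if $h$ is smooth and vanishes on the diagonal.}
\end{gather}

\subsection{The Nonlinear Term}

Let $G$ be the zero-average Green function of $\Delta$ on $\T^2$, and $K=\nabla^\perp G$.
The function $G$ is even, smooth away from $0$, and $|G(z)|\to\infty$ as $z\to0$; moreover $|K(z)|\leq C/|z|$.
As in \cite{grotto}, we put no constraint on the average of $\omega$, which $K$ does not see.
In the weak vorticity formulation, the transport term tested against $f$ is the integral against $\omega\otimes\omega$ of
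\begin{equation*}
H_f(x,y)=\tfrac12K(x-y)\cdot(\nabla f(x)-\nabla f(y)),\qquad |H_f|\leq C\norm{f}_{C^2}.
\end{equation*}

Fix $\chi\in C_c^\infty(\R,[0,1])$ with $\chi(0)=1$, and put $K_n=\chi(G/n)K$.
This field is odd and vanishes near $0$, so it is smooth. It is divergence-free, because $\nabla G\cdot\nabla^\perp G=0$.
Let $H^n_f$ be defined as $H_f$, with $K_n$ in place of $K$. It is smooth, symmetric and zero on the diagonal.
By dominated convergence,
\begin{equation}\label{kernel}
|H^n_f|\leq C\norm{f}_{C^2},\qquad \epsilon_n(f):=\|H^n_f-H_f\|_{L^2}\xrightarrow{n\to\infty}0.
\end{equation}

\subsection{Main Result}

\begin{defi}\label{defi:solution}
Let $T,\delta>0$. A \emph{weak solution} of \eqref{model} consists of a probability space with a filtration $\F_t$ satisfying the usual
hypotheses, an $\F_t$-martingale $\Pi$ with the law of the noise, and an adapted $H^{-1-\delta}$-valued process $\omega$
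such that:
\begin{itemize}
\item the trajectories of $\omega$ belong to $L^2([0,T],H^{-1-\delta})\cap\D([0,T],H^{-3-\delta})$, where $\D$ stands for \emph{cadlag} functions;
\item $\omega_t\sim\mu_t$ for all $t\in[0,T]$;
\item for every $f$, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{weak}
\begin{gathered}
\brak{f,\omega_t}=\brak{f,\omega_0}+\int_0^tb_f(s)\,ds+\brak{f,\Pi_t},\\
b_f(s):=-\theta\brak{f,\omega_s}+\wick{H_f,\omega_s\otimes\omega_s}.
\end{gathered}
\end{equation}
\end{itemize}
\end{defi}

The time integral is taken along a jointly measurable version of $b_f$; by Fubini's theorem it does not matter which one.
Integration by parts turns \eqref{weak} into the equivalent form
\begin{equation*}
\brak{f,\omega_t}=e^{-\theta t}\brak{f,\omega_0}+\int_0^te^{-\theta(t-s)}\wick{H_f,\omega_s\otimes\omega_s}\,ds
+\int_0^te^{-\theta(t-s)}\brak{f,d\Pi_s}.
\end{equation*}

\begin{rmk}
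This is \cite[Definition 2]{grotto}, where $\omega$ is also said to be predictable.
For Gaussian noise our solution is continuous, hence predictable. For Poissonian noise the requirement can only be
understood up to a modification: a predictable \emph{cadlag} solution would make $\brak{1,\Pi_t}$ a predictable martingale
with jumps, which is impossible. The left limits $\omega_{t-}$ of our solution are a predictable modification.
\end{rmk}

The first sentence of the next statement is \cite[Theorem 1]{grotto}.

\begin{thm}\label{thm:main}
For both noises and every $M\in[0,\infty]$, equation \eqref{model} has a weak solution,
which is a stationary $H^{-1-\delta}$-valued process if $M=\infty$.
Moreover, one solution serves for all $T,\delta>0$, the increments $\Pi_t-\Pi_s$, $t>s$, are independent of $\F_s$,
and $\omega-\Pi$ has trajectories in $C([0,\infty),H^{-1-\delta})$.
\end{thm}

\begin{rmk}
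In the stationary Gaussian case, continuity in $H^{-1-\delta}$ is already in \cite{fgl}.
In case (P), a separate result \cite[Corollary 1]{grotto} provides a strong solution made of true point vortices;
we do not reprove it.
\end{rmk}

\section{Approximation with finitely many vortices}

Fix $n\geq1$. Let $L_1,\dots,L_n$ be independent real L\'evy processes indexed by $\R$, with
\begin{equation*}
\expt{e^{\imm a(L_{i,t}-L_{i,s})}}=e^{-(t-s)\psi(a)/n},\qquad s<t.
\end{equation*}
Thus $L_i$ either jumps by $\pm1$ at total rate $\lambda/n$, or is $\sqrt{\lambda/n}$ times a Brownian motion.
In both cases it is centred, with variance $\lambda/n$ per unit time. The intensities are
\begin{equation*}
\xi_{i,t}=\int_{-M}^te^{-\theta(t-s)}dL_{i,s},\qquad t\geq0.
\end{equation*}
They are i.i.d.\ \emph{cadlag} processes, stationary if $M=\infty$, and they satisfy $d\xi_i=-\theta\xi_i\,dt+dL_i$ and
\begin{equation}\label{intensities}
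\expt{\xi_{i,t}}=0,\qquad\expt{\xi_{i,t}^2}=\frac{v_t}{n}\leq\frac{\lambda}{2\theta n},\qquad
\expt{e^{\imm a\xi_{i,t}}}=e^{-\Psi_t(a)/n}.
\end{equation}
Let $x_0=(x_{1,0},\dots,x_{n,0})$ be uniform on $(\T^2)^n$ and independent of $L=(L_1,\dots,L_n)$. The positions solve
\begin{equation}\label{positions}
\dot x_{i,t}=\sum_{j\neq i}\xi_{j,t}K_n(x_{i,t}-x_{j,t}).
\end{equation}
The vector field is smooth in space and locally bounded in time, so Picard iteration gives a unique global solution.
It is adapted to the filtration $\F^n_t$ generated by $x_0$ and by the increments of $L$ up to time $t$.
We define the $H^{-2}$-valued processes
\begin{equation*}
\omega^n_t=\sum_{i=1}^n\xi_{i,t}\delta_{x_{i,t}},\qquad
\Pi^n_t=\sum_{i=1}^n\int_0^t\delta_{x_{i,s}}\,dL_{i,s}.
\end{equation*}
Since $f(x_{i,t})$ is absolutely continuous in time, the product rule gives
\begin{equation*}
d\big(\xi_if(x_i)\big)=f(x_i)(-\theta\xi_i\,dt+dL_i)+\sum_{j\neq i}\xi_i\xi_j\nabla f(x_i)\cdot K_n(x_i-x_j)\,dt.
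\end{equation*}
Summing over $i$ and using that $K_n$ is odd, we obtain
\begin{equation}\label{weakn}
\begin{gathered}
\brak{f,\omega^n_t}=\brak{f,\omega^n_0}+\int_0^tB^n_f(\omega^n_s)\,ds+\brak{f,\Pi^n_t},\\
B^n_f(u):=-\theta\brak{f,u}+\brak{H^n_f,u\otimes u}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:liouville}
For each $t\geq0$, the positions $x_{1,t},\dots,x_{n,t}$ are i.i.d.\ uniform and independent of $L$.
If $M=\infty$, then $\omega^n$ is stationary.
\end{prop}

\begin{proof}
Condition on $L$. The vector field in \eqref{positions} is divergence-free on $(\T^2)^n$, so by Liouville's theorem its flow
preserves Lebesgue measure. Hence the conditional law of $x_t$ is uniform, which is the first claim.
If $M=\infty$, it follows that $(x_r,\xi_{r+\cdot})\sim(x_0,\xi)$ for every $r\geq0$.
By uniqueness for \eqref{positions}, the map that sends $(x_0,\xi)$ to $\omega^n$ sends $(x_r,\xi_{r+\cdot})$ to $\omega^n_{r+\cdot}$.
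\end{proof}

\begin{prop}\label{prop:estimates}
For $s,t\geq0$, and for $h$ smooth, symmetric and zero on the diagonal,
\begin{gather}
\label{linear}
\expt{\brak{f,\omega^n_t}^2}\leq C\norm{f}_{L^2}^2,\qquad
\expt{\brak{f,\Pi^n_t-\Pi^n_s}^2}=\lambda|t-s|\norm{f}_{L^2}^2,\\
\label{quadratic}
\expt{\brak{h,\omega^n_t\otimes\omega^n_t}^2}\leq C\norm{h}_{L^2}^2.
\end{gather}
\end{prop}

\begin{proof}
At time $t$, the intensities are centred, independent of each other and independent of the positions. Therefore each of the sums
\begin{equation*}
\brak{f,\omega^n_t}=\sum_i\xi_{i,t}f(x_{i,t}),\qquad
\brak{h,\omega^n_t\otimes\omega^n_t}=2\sum_{i<j}\xi_{i,t}\xi_{j,t}h(x_{i,t},x_{j,t})
\end{equation*}
has orthogonal terms. By \eqref{intensities}, their second moments are $v_t\norm{f}_{L^2}^2$ and
$2(1-\frac1n)v_t^2\norm{h}_{L^2}^2$. The identity for $\Pi^n$ is It\^o's isometry, each $x_{i,r}$ being uniform.
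\end{proof}

\begin{prop}\label{prop:laws}
Let $0\leq s\leq t$, and let $Z_n$ be $\F^n_s$-measurable with $|Z_n|\leq1$. As $n\to\infty$,
\begin{gather}
\label{marginaln}
\expt{e^{\imm\brak{f,\omega^n_t}}}\longrightarrow e^{-\int_{\T^2}\Psi_t(f(x))dx},\\
\label{noisen}
\expt{Z_ne^{\imm\brak{f,\Pi^n_t-\Pi^n_s}}}-\expt{Z_n}e^{-(t-s)\int_{\T^2}\psi(f(x))dx}\longrightarrow0.
\end{gather}
\end{prop}

\begin{proof}
The pairs $(\xi_{i,t},x_{i,t})$ are i.i.d.\ with independent components, so the left-hand side of \eqref{marginaln} equals
\begin{equation*}
\pa{\int_{\T^2}e^{-\Psi_t(f(x))/n}dx}^n=\pa{1-\frac1n\int_{\T^2}\Psi_t(f(x))\,dx+O(n^{-2})}^n.
\end{equation*}
This proves \eqref{marginaln}. For \eqref{noisen}, put
\begin{equation*}
N_t=\brak{f,\Pi^n_t-\Pi^n_s},\qquad A^n_t=\int_s^t\frac1n\sum_{i=1}^n\psi(f(x_{i,r}))\,dr,\qquad
A_t=(t-s)\int_{\T^2}\psi(f(x))\,dx.
\end{equation*}
By It\^o's formula, the drift of $e^{\imm N_t}$ is $-e^{\imm N_t}dA^n_t$, for either type of $L$.
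Hence $(e^{\imm N_t+A^n_t})_{t\geq s}$ is a local martingale. It is bounded on bounded intervals, so
$\EE[Z_ne^{\imm N_t+A^n_t}]=\EE[Z_n]$. The expression in \eqref{noisen} is thus
$\EE[Z_ne^{\imm N_t}(1-e^{A^n_t-A_t})]$.
Now $A^n_t$ is bounded uniformly in $n$, and since the $x_{i,r}$ are i.i.d.\ uniform for each $r$,
\begin{equation*}
\expt{|A^n_t-A_t|}\leq(t-s)\norm{\psi\circ f}_\infty n^{-1/2}\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the Main Result}

Write $X^n=(\omega^n,\Pi^n)$, regarded as a process in $S=H^{-4}\times H^{-4}$. We will use Fatou's lemma in the following form:
if $U_n\to U$ in law and $g\geq0$ is continuous, then $\EE[g(U)]\leq\liminf\EE[g(U_n)]$.

\subsection{Compactness at Fixed Times}

\begin{prop}\label{prop:compactness}
Along a subsequence, all finite-dimensional distributions of $X^n$ converge to those of an $S$-valued process
$X=(\omega_t,\Pi_t)_{t\geq0}$. Both $X^n$ and $X$ satisfy
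\begin{equation}\label{bounds}
\expt{\norm{\omega_t}_{H^{-4}}^2}\leq C,\qquad\expt{\norm{X_t-X_s}_S^2}\leq C|t-s|\quad\text{for }|t-s|\leq1.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{linear}, $\EE[\norm{\omega^n_t}_{H^{-2}}^2+\norm{\Pi^n_t}_{H^{-2}}^2]\leq C(1+t)$, and $\EE[\norm{\omega^n_t}_{H^{-2}}^2]\leq C$.
Since $H^{-2}$ embeds compactly in $H^{-4}$, the sequence $X^n_t$ is tight in $S$ for each $t$.
By \eqref{kernel} and Proposition \ref{prop:estimates}, $\EE[B^n_{e_k}(\omega^n_r)^2]\leq Cw_k^2$. So \eqref{weakn} gives
\begin{equation*}
\expt{\brak{e_k,\omega^n_t-\omega^n_s}^2}+\expt{\brak{e_k,\Pi^n_t-\Pi^n_s}^2}\leq Cw_k^2|t-s|,\qquad|t-s|\leq1.
\end{equation*}
Summing with weights $w_k^{-4}$, we get \eqref{bounds} for $X^n$.

The family $(X^n_q)_{q\in\Q_+}$ is tight in the countable product $S^{\Q_+}$. By Prokhorov's theorem, a subsequence converges in law
to some $(X_q)_{q\in\Q_+}$, which satisfies \eqref{bounds} by Fatou's lemma. Extend $X$ to all times by continuity in $L^2(\PP,S)$;
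then \eqref{bounds} persists. For $\Phi$ bounded and Lipschitz, the functions
$(t_1,\dots,t_l)\mapsto\EE[\Phi(X^n_{t_1},\dots,X^n_{t_l})]$ are equicontinuous by \eqref{bounds}.
At rational times they converge to the corresponding function for $X$, which is continuous. Hence they do so at all times.
\end{proof}

\subsection{Identifying the Limit}

From now on, $n$ runs along this subsequence. Let $\G_t=\sigma(X_s:s\leq t)$, and let $\F_t$ be its usual augmentation.

\begin{prop}\label{prop:limitlaws}
We have $\omega_t\sim\mu_t$ for all $t$, and $\omega$ is stationary if $M=\infty$.
The process $\Pi$ has the finite-dimensional distributions of the noise, and $\Pi_t-\Pi_s$ is independent of $\F_s$ for $s<t$.
\end{prop}

\begin{proof}
The marginals are identified by \eqref{marginaln} and \eqref{charf}. Stationarity is a property of finite-dimensional distributions,
so it is inherited from Proposition \ref{prop:liouville}.
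Next, take $Z_n=\Phi(X^n_{s_1},\dots,X^n_{s_l})$ in \eqref{noisen}, with $s_j\leq s$ and $\Phi$ continuous, $|\Phi|\leq1$.
In the limit,
\begin{equation*}
\expt{\Phi(X_{s_1},\dots,X_{s_l})\,e^{\imm\brak{f,\Pi_t-\Pi_s}}}
=\expt{\Phi(X_{s_1},\dots,X_{s_l})}e^{-(t-s)\int_{\T^2}\psi(f(x))dx}.
\end{equation*}
Hence $\Pi_t-\Pi_s$ is independent of $\G_s$ and has the law prescribed by \eqref{charf}; also $\Pi_0=0$.
Finally, $\Pi_t-\Pi_r$ is independent of $\F_s$ for $s<r<t$, and we let $r\downarrow s$ using \eqref{bounds}.
\end{proof}

Since $\omega_s\sim\mu_s$, the drift $b_f(s)$ in \eqref{weak} is now defined.

\begin{prop}\label{prop:equation}
For each $f$, the process $b_f$ has a jointly measurable version, and for each $t$ the identity \eqref{weak} holds almost surely.
\end{prop}

\begin{proof}
Write $\epsilon_m=\epsilon_m(f)$. By \eqref{quadratic}, and by \eqref{isometry} and \eqref{agreement} respectively,
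\begin{equation}\label{replace}
\expt{|B^n_f(\omega^n_s)-B^m_f(\omega^n_s)|}\leq C(\epsilon_n+\epsilon_m),\qquad
\expt{|b_f(s)-B^m_f(\omega_s)|}\leq C\epsilon_m.
\end{equation}
As $H^m_f$ is smooth,
\begin{equation*}
|B^m_f(u)-B^m_f(u')|\leq C_{m,f}\pa{1+\norm{u}_{H^{-4}}+\norm{u'}_{H^{-4}}}\norm{u-u'}_{H^{-4}}.
\end{equation*}
So \eqref{bounds} and the Cauchy-Schwarz inequality give, for $\omega^n$ as well as for $\omega$,
\begin{equation}\label{holder}
\expt{|B^m_f(\omega_r)-B^m_f(\omega_s)|}\leq C_{m,f}|r-s|^{1/2},\qquad|r-s|\leq1.
\end{equation}
By \eqref{replace}, $s\mapsto b_f(s)\in L^1(\PP)$ is a uniform limit of continuous functions.
It is therefore continuous, and has a jointly measurable version.

For an integer $l>t$, consider the Riemann sum $R_{m,l}(\omega)=\frac tl\sum_{j=0}^{l-1}B^m_f(\omega_{jt/l})$.
From \eqref{weakn}, \eqref{replace} and \eqref{holder},
\begin{equation*}
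\expt{\abs{\brak{f,\omega^n_t-\omega^n_0-\Pi^n_t}-R_{m,l}(\omega^n)}}\leq Ct(\epsilon_n+\epsilon_m)+C_{m,f}\,t\,(t/l)^{1/2}.
\end{equation*}
The variable on the left is a continuous function of $X^n$ at finitely many times. By Fatou's lemma,
the same bound holds for $X$, without $\epsilon_n$. Again by \eqref{replace} and \eqref{holder},
$R_{m,l}(\omega)$ differs from $\int_0^tb_f(s)\,ds$ in $L^1(\PP)$ by at most $Ct\epsilon_m+C_{m,f}\,t\,(t/l)^{1/2}$.
Let $l\to\infty$, and then $m\to\infty$.
\end{proof}

It remains to choose a modification with good trajectories.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The process $\Pi$ has the finite-dimensional distributions of the noise. Taking right limits along rational times, we
replace it by a modification that is \emph{cadlag} in every $H^{-1-\delta}$.
It is an $\F_t$-martingale by Proposition \ref{prop:limitlaws}. Put
\begin{equation*}
y_k(t)=\brak{e_k,\omega_0}+\int_0^tb_{e_k}(s)\,ds.
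\end{equation*}
By Proposition \ref{prop:equation}, $y_k$ is an absolutely continuous modification of $\brak{e_k,\omega_t-\Pi_t}$.
By \eqref{moments}, each moment of $y_k(t)$ is bounded uniformly in $k$ and $t\leq T$.
By \eqref{isometry}, $\EE[b_{e_k}(s)^2]\leq Cw_k^2$. Hence, for $p\geq2$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\EE\Big[\sup_{t\leq T}|y_k(t)|^p\Big]\leq\expt{|y_k(0)|^p}+p\int_0^T\expt{|y_k(s)|^{p-1}|b_{e_k}(s)|}ds\leq C_{p,T}\,w_k.
\end{equation*}
Given $\delta>0$, choose $p\geq2$ with $2/p<\delta$. By Jensen's inequality,
\begin{equation*}
\EE\Big[\sum_kw_k^{-1-\delta}\sup_{t\leq T}y_k(t)^2\Big]\leq C_{p,T}\sum_kw_k^{-1-\delta+2/p}<\infty.
\end{equation*}
It suffices to consider countably many $T$ and $\delta$. So, almost surely, $Y_t=\sum_ky_k(t)e_k$ converges
locally uniformly in $t$ in every $H^{-1-\delta}$, and $Y$ is continuous in these spaces.

Replace $\omega$ by its modification $Y+\Pi$. This process is adapted and \emph{cadlag} in every $H^{-1-\delta}$,
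which is more than Definition \ref{defi:solution} requires. Its finite-dimensional distributions are unchanged.
Thus $\omega_t\sim\mu_t$, and for $M=\infty$ it is stationary in $H^{-1-\delta}$,
whose Borel sets are generated by the Fourier coefficients.
For each $f$, both sides of \eqref{weak} are now \emph{cadlag}, and they agree almost surely at each fixed time
by Proposition \ref{prop:equation}. Therefore, almost surely, they agree at all times.
\end{proof}

\end{document}
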